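\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Langevin equations with long memory]{Unique ergodicity and subdiffusive homogenization for generalized Langevin equations with long memory}
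\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Langevin equation in $\R^d$ with a completely monotone memory kernel, a class which includes fractional Gaussian forces with Hurst parameter $H>1/2$. For a confining potential we show that there is exactly one stationary law, however slowly the kernel tends to zero. For kernels decaying like $t^{-\al}$, this was known when $\al>1/2$ and had been left open when $\al\le 1/2$. For a periodic potential and $0<\al<1$, we show that the rescaled position converges to a fractional Brownian motion whose variance does not depend on the potential, and we prove the corresponding Einstein relation. The proofs combine a Girsanov transform with time reversal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a positive function on $(0,\infty)$, and let $F$ be a $d$-dimensional centered stationary Gaussian process (a generalized one if $K$ is unbounded) with covariance
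\[
\be\big[F^i_tF^j_s\big]=K(|t-s|)\,\delta_{ij},\qquad s,t\in\R .
\]
Given a potential $U:\R^d\to\R$, a constant $\gamma\ge0$ and a Brownian motion $W^0$ independent of $F$, we study the generalized Langevin equation
\begin{equation}\label{gle}
dx_t=v_t\,dt,\qquad
dv_t=\Big(-\nabla U(x_t)-\gamma v_t-\int_{-\infty}^tK(t-s)v_s\,ds+F_t\Big)dt+\sqrt{2\gamma}\,dW^0_t .
\end{equation}
Mass and temperature have been set to one. The friction and the covariance of the force share the same kernel, which is the fluctuation-dissipation relation. When $K(t)=H(2H-1)t^{2H-2}$ with $H>1/2$, the force $F$ is the derivative of a fractional Brownian motion (fBm). Kou and Xie \cite{KX} used this choice to model the fluctuations of a single protein.

Equation \eqref{gle} is well understood when $K$ is a finite sum of exponentials \cite{OP}. Much less is known when $K(t)$ decays like $t^{-\al}$ with $\al<1$ and $\nabla U$ is nonlinear. We address two questions in this regime.

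The first is the uniqueness of the stationary state in a potential well. Glatt-Holtz, Herzog, McKinley and Nguyen \cite{GHMN} constructed a Gibbs invariant measure for infinite sums of exponentials. They proved that it is unique when $\al>1$ and left the non-integrable case open. Herzog, Mattingly and Nguyen \cite{HMN} reached $\al>1/2$, under a growth condition on the past of the solution. Both papers assume $\gamma>0$. To our knowledge the range $\al\le1/2$ has remained open.

The second concerns a periodic potential. For a finite sum of exponentials the particle diffuses, with a coefficient that depends on $U$ \cite{OP,PSV}. For $U=0$ and $\al<1$ it is subdiffusive \cite{MN}. Goychuk \cite{Go} found numerically that a periodic potential has asymptotically no effect at all on this subdiffusion, in agreement with physical predictions for the quantum analogue \cite{CL}. We know of no proof.

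We settle both questions under the following assumptions.

\begin{hypothesis}\label{hyp:K}
There is a non-zero measure $\rho$ on $(0,\infty)$ such that
\[
K(t)=\int_0^\infty e^{-\la t}\rho(d\la),\qquad \int_0^\infty\frac{\rho(d\la)}{1+\la}<\infty .
\]
\end{hypothesis}

Equivalently, $K$ is completely monotone, integrable near $0$, and tends to $0$ at infinity. No rate of decay is required.

\begin{hypothesis}\label{hyp:U}
The potential $U$ is smooth and satisfies one of the following conditions.

\noindent\emph{(C)} $U$ is bounded from below and $\int_{\R^d}(1+|x|)e^{-U(x)}dx<\infty$.

\noindent\emph{(P)} $U$ is $\mathbb Z^d$-periodic.
\end{hypothesis}

We write $\mu$ for the probability measure proportional to $e^{-U(x)-|v|^2/2}\,dx\,dv$, on $\R^{2d}$ in case (C) and on $[0,1)^d\times\R^d$ in case (P).

As in \cite{CC}, we represent the force as a superposition of Ornstein-Uhlenbeck processes. Let $W$ be an $\R^d$-valued white noise on $\R\times(0,\infty)$ with intensity $dt\,\rho(d\la)$, independent of $W^0$. For $\phi\in L^2(\rho)$ set
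\begin{equation}\label{zeta}
\zeta_t(\phi)=\int_{-\infty}^t\int_0^\infty\sqrt{2\la}\,e^{-\la(t-s)}\phi(\la)\,W(ds,d\la),
\end{equation}
and let $F_t=\zeta_t(1)$ and $G_t=\int_0^tF_s\,ds+\sqrt{2\gamma}\,W^0_t$. If $\rho$ is infinite, the time integral of $F$ is taken inside the Wiener integral. We write $\rho(\phi)=\int\phi\,d\rho$. The friction in \eqref{gle} is then $\rho(\xi_t)$, where formally $\xi_t(\la)=\int_{-\infty}^te^{-\la(t-s)}v_s\,ds$.

\begin{definition}\label{def:stat}
A stationary solution of \eqref{gle} is a process $(x,v,\xi)$ indexed by $\R$, with $(x,v)$ continuous and $\xi_t\in L^1(\rho;\R^d)$, such that:

\noindent\emph{(i)} The process and the increments of $(W,W^0)$ are adapted to a complete filtration $(\cf_t)$, and the increments after time $t$ are independent of $\cf_t$.

\noindent\emph{(ii)} Their joint law is invariant under time shifts.

\noindent\emph{(iii)} We have $\dot x=v$, $\dot\xi(\la)=-\la\xi(\la)+v$, and for $s\le t$,
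\[
v_t=v_s-\int_s^t\big(\nabla U(x_r)+\gamma v_r+\rho(\xi_r)\big)dr+G_t-G_s .
\]
The state of the heat bath is the field $z_t(\phi)=\zeta_t(\phi)-\rho(\phi\,\xi_t)$, for bounded $\phi\in L^2(\rho)$.
\end{definition}

No moment or growth condition is imposed. Remark \ref{rem:def} relates this definition to the earlier ones.

We also consider the equation started at time $0$ with no past. With $M(t)=\gamma+\int_0^tK(s)\,ds$, it reads
\begin{equation}\label{cauchy}
x_t=x_0+\int_0^tv_s\,ds,\qquad
v_t=v_0-\int_0^t\nabla U(x_s)\,ds-\int_0^tM(t-s)v_s\,ds+G_t .
\end{equation}
Picard iteration gives a unique maximal solution for every continuous path $G$. We call $\bp_y$ its law when $(x_0,v_0)=y$, and set $\bp_\mu=\int\bp_y\,\mu(dy)$.

\begin{theorem}\label{thm:unique}
Assume Hypothesis \ref{hyp:K} and condition \emph{(C)}, and let $\gamma\ge0$.

\noindent\emph{(i)} Equation \eqref{gle} has a stationary solution.

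\noindent\emph{(ii)} For every stationary solution, $(x_t,v_t)_{t\ge0}$ has law $\bp_\mu$. Moreover $(x_0,v_0)$ has law $\mu$, and $z_0$ is a white noise with intensity $\rho$, independent of $(x_0,v_0)$.

\noindent\emph{(iii)} The law $\bp_\mu$ is ergodic. For every $y\in\R^{2d}$ the solution of \eqref{cauchy} is global, and for every bounded measurable $\varphi$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\varphi(x_t,v_t)\,dt=\int\varphi\,d\mu,\qquad\bp_y\text{-a.s.}
\]
\end{theorem}

\begin{theorem}\label{thm:hom}
Assume Hypothesis \ref{hyp:K} and condition \emph{(P)}, and let $\gamma\ge0$. Suppose that $K$ is regularly varying at infinity with index $-\al$, where $0<\al<1$, and set $D_\al=\sin(\pi\al)/(\pi\al)$. Fix $y\in\R^{2d}$ and $\theta\in\R^d$. Let $x^T$ solve \eqref{cauchy} from $y$, with the constant force $\sqrt{K(T)}\,\theta$ added to $F$. Then, as $T\to\infty$,
\begin{equation}\label{limit}
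\big(\sqrt{K(T)}\,x^T_{Tt}\big)_{t\ge0}\longrightarrow\big(\sqrt{2D_\al}\,B_t+D_\al t^\al\,\theta\big)_{t\ge0}
\end{equation}
in law in $C(\R_+;\R^d)$, where $B$ is a standard $d$-dimensional fBm with Hurst parameter $\al/2$. Furthermore, under $\bp_\mu$ we have $\be|x_T-x_0|^2\sim 2dD_\al/K(T)$.
\end{theorem}

The limit depends neither on $U$ nor on $\gamma$. The same constant $D_\al$ governs its variance and its mean, which is the Einstein relation.

Let us place these results with respect to some other work. Jak\v si\'c and Pillet \cite{JP} prove return to equilibrium for a class of Hamiltonian heat baths, starting from states that are absolutely continuous with respect to the Gibbs state. This does not exclude other, singular, stationary states. Hairer's theory \cite{Ha} treats fractional noise when the drift has no memory. Finally, \cite{HMN} allows kernels that are not completely monotone when $\al>1/2$, and we do not recover those.

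Our starting point is the method of Liu, Nualart and Tindel \cite{LNT}. To compare the laws of a fractional equation under two drifts, they write the noise as a moving average of a Wiener process. The difference of drifts becomes a shift of that process, and the likelihood ratio is read off the long time average of the squared shift. We use this to compare two pasts. The threshold $\al=1/2$ appears when one asks the force exerted by the past to be square integrable, so that it can be absorbed by $W^0$ at a finite cost. We only use that its cost \emph{per unit time} is zero. An event that is exponentially unlikely in equilibrium then remains unlikely for every past. Time reversal provides enough such events to show that the bath of any stationary solution is in equilibrium. Once this is known, a shift of finite cost is available, because the memory of a steering path lies in the Cameron-Martin space of $F$.

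Several other ingredients are borrowed. The forward-backward martingale decomposition is due to Lyons and Zheng \cite{LZ}, and the resulting resolvent bound is standard \cite{KLO}. Transferring equilibrium estimates at a small entropy cost goes back to \cite{GPV}. The test functions of Section \ref{sec:per} follow the commutator scheme of hypocoercivity \cite{Vi}. Deriving an Einstein relation from Girsanov's theorem is the idea of Lebowitz and Rost \cite{LR}. We obtain no rate of convergence in Theorem \ref{thm:unique}.

Section \ref{sec:aux} contains the Girsanov transform and the equilibrium estimates. Theorem \ref{thm:unique} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:hom} in Section \ref{sec:per}.

\begin{notation}
We set $e_t(\la)=e^{-\la t}$, $\bar e_t=\int_0^te_s\,ds$ and $(K*k)_t=\int_0^tK(t-s)k_s\,ds$. A hat denotes a Laplace transform. Positive constants $c,C$ may change from line to line.
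\end{notation}

\section{Auxiliary results}\label{sec:aux}

In this section Hypotheses \ref{hyp:K} and \ref{hyp:U} are in force.

\subsection{Stochastic analysis related to $F$}

The components of $G$ are independent and have stationary increments, with variance $2\int_0^tM(s)\,ds$. Splitting \eqref{zeta} at time $0$ gives
\begin{equation}\label{split}
G_t=\zeta_0(\bar e_t)+N_t,\qquad t\ge0,
\end{equation}
where $N$ depends only on the increments of $(W,W^0)$ after time $0$. The components of $t\mapsto\zeta_0(e_t)$ have covariance $K(t+s)$. This process is therefore smooth on $(0,\infty)$ and integrable near $0$, with primitive $\zeta_0(\bar e_t)$. For a solution of \eqref{cauchy} we define the state of the bath by
\begin{equation}\label{bath}
z_t(\phi)=\zeta_t(\phi)-\int_0^t\rho(\phi\,e_{t-s})\,v_s\,ds .
\end{equation}

\subsubsection{Girsanov transform}

For a progressively measurable $u=u(t,\la)\in\R^d$, we set
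\[
W^u=W+u\,dt\,\rho(d\la),\qquad \|u\|^2=\iint|u|^2\,dt\,\rho(d\la).
\]
We call $\|u\|^2$ the cost of $u$. It may be infinite with positive probability.

\begin{lemma}\label{lem:gir}
Let the filtration satisfy Definition \ref{def:stat}(i), and let $y$ be measurable with respect to every $\cf_t$. For every measurable set $E$ and every $\kappa>0$,
\[
\bp\big((y,W^u,W^0)\in E,\ \|u\|^2\le\kappa\big)\le e^{\kappa/2}\,\bp\big((y,W,W^0)\in E\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Stopping $u$ when its cost reaches $\kappa$, we may assume $\|u\|^2\le\kappa$. Set $L=\iint u\cdot dW+\frac12\|u\|^2$. By Girsanov's theorem, the law of $(y,W^u,W^0)$ under $\mathbf Q=e^{-L}\bp$ is that of $(y,W,W^0)$ under $\bp$. For any event $\Lambda$, the Cauchy-Schwarz inequality gives $\bp(\Lambda)\le\mathbf Q(\Lambda)^{1/2}\be[e^L]^{1/2}$, and $\be[e^L]\le e^\kappa$.
\end{proof}

We use two kinds of shifts, whose effects follow by substitution in \eqref{zeta}.

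\smallskip\noindent
(a) Let $I=[a,b]\subset(0,\infty)$ satisfy $\rho(I)>0$. Let $g$ be adapted, absolutely continuous and zero near $-\infty$. The shift
\[
u(t,\la)=\frac{\1_I(\la)}{\rho(I)\sqrt{2\la}}\,(\dot g_t+\la g_t)
\]
adds $g_t\,\rho(\phi\1_I)/\rho(I)$ to $\zeta_t(\phi)$. In particular it adds $g$ to $F$. Its cost up to time $T$ is at most
\begin{equation}\label{cost}
\frac1{\rho(I)}\int_{-\infty}^T\big(a^{-1}|\dot g_t|^2+b\,|g_t|^2\big)dt .
\end{equation}
This shift plays the role of the fractional derivative of the drift in \cite{LNT}.

\smallskip\noindent
(b) Let $k$ be deterministic, bounded and compactly supported. The shift $u(t,\la)=\sqrt{2\la}\int_t^\infty e^{-\la(s-t)}k_s\,ds$ adds $\int K(|t-s|)k_s\,ds$ to $F_t$. Its cost is $\iint K(|s-r|)\,k_s\cdot k_r\,ds\,dr$, which is finite.

\begin{proposition}\label{prop:equiv}
Let $\ep>0$. Let $E$ be a measurable set of paths with lifetime larger than $\ep$, which depends only on the path after time $\ep$. If $\bp_{y'}(E)=0$ for some $y'\in\R^{2d}$, then $\bp_y(E)=0$ for all $y$.
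\end{proposition}

\begin{proof}
Let $(x,v)$ solve \eqref{cauchy} from $y$. Choose a smooth deterministic $h$ on $\R_+$ which vanishes on $[\ep,\infty)$ and satisfies $(h_0,\dot h_0)=y'-y$. Then $(x+h,v+\dot h)$ solves \eqref{cauchy} from $y'$, with $F_t$ replaced by
\[
F_t+\int_0^\infty K(|t-s|)\dot h_s\,ds+g_t,
\]
where
\[
g_t=\ddot h_t+\gamma\dot h_t+\nabla U(x_t+h_t)-\nabla U(x_t)-\int_0^\infty K(s)\dot h_{t+s}\,ds .
\]
The process $g$ is adapted, is $C^1$ up to the lifetime, and vanishes after time $\ep$. Since $g_0$ is deterministic, we may set $g_t=(1+t)_+\,g_0$ for $t<0$.

By (a) and (b), the new force is produced by a shift $u$, which we take to be zero after the lifetime. Its cost is finite whenever the lifetime exceeds $\ep$. The two solutions agree after time $\ep$. Lemma \ref{lem:gir} thus gives $\bp((x,v)\in E,\ \|u\|^2\le\kappa)=0$ for all $\kappa$, and we let $\kappa\to\infty$.
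\end{proof}

\subsection{Finitely many modes}

Suppose for a moment that $\gamma=0$ and that $\rho=\sum_kc_k\delta_{\la_k}$ is finitely supported. Then $z_t(\phi)=\sum_k\sqrt{c_k}\,\phi(\la_k)z_{k,t}$ with $z_k\in\R^d$, and \eqref{cauchy} becomes
\begin{equation}\label{modes}
\dot x=v,\qquad \dot v=-\nabla U(x)+Z,\qquad
dz_k=-(\la_kz_k+\sqrt{c_k}\,v)\,dt+\sqrt{2\la_k}\,dW^k .
\end{equation}
Here $Z=\sum_k\sqrt{c_k}z_k$, and the $z_{k,0}$ are independent standard Gaussian vectors. The generator of $X=(x,v,z)$ is $S+A$, where
\[
S=\sum_k\la_k(\Delta_{z_k}-z_k\cdot\nabla_{z_k}),\qquad
A=v\cdot\nabla_x+(Z-\nabla U)\cdot\nabla_v-\sum_k\sqrt{c_k}\,v\cdot\nabla_{z_k}.
\]

We recall some classical facts about this system (see \cite{OP}), with $x$ taken modulo $\mathbb Z^d$ in case (P). There is no explosion, since $S+A$ applied to the energy $U+\frac12|v|^2+\frac12\sum_k|z_k|^2$ is bounded above. The product $\bar\mu$ of $\mu$ and of standard Gaussian laws is invariant. Started from $\bar\mu$, the reversed process $(X_{T-t})_{t\le T}$ is a diffusion with generator $S-A$. The last two facts follow by alternating the semigroup of $S$, which is reversible, with the flow of $A$, which preserves energy and volume, and letting the time step tend to zero.

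Let $X$ start from $\bar\mu$, let $f$ be smooth, and set $\Gamma(f)=\sum_k\la_k|\nabla_{z_k}f|^2$. We apply It\^o's formula to $X$ and to its reversal, and take the sum and the difference. This gives
\begin{equation}\label{LZ}
\begin{split}
\int_0^TSf(X_t)\,dt&=-\tfrac12(\cm_T+\cm^*_T),\\
\int_0^TAf(X_t)\,dt&=f(X_T)-f(X_0)-\tfrac12(\cm_T-\cm^*_T).
\end{split}
\end{equation}
Here $\cm$ and $\cm^*$ are continuous local martingales for the forward and backward filtrations. Both have bracket $2\int_0^T\Gamma(f)(X_t)\,dt$ at time $T$.

We return to general $\rho$ and $\gamma$. Choose finitely supported measures $\tilde\rho_n$ such that $(1+\la)^{-1}\tilde\rho_n\to(1+\la)^{-1}\rho$ weakly on $(0,\infty)$, and set $\rho_n=\tilde\rho_n+\gamma n\,\delta_n$. By the \emph{$n$-th system} we mean \eqref{modes} for $\rho_n$, started from $\bar\mu$.

\begin{lemma}\label{lem:approx}
Under $\bp_\mu$ the solution of \eqref{cauchy} is global, and $(x,v)$ is stationary with marginal $\mu$ (with $x$ modulo $\mathbb Z^d$ in case \emph{(P)}). For $\phi_1,\dots,\phi_m\in C_c(0,\infty)$, the process $(x,v,z(\phi_1),\dots,z(\phi_m))$ is the limit in law of the corresponding process of the $n$-th system, for locally uniform convergence.
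\end{lemma}

\begin{proof}
The functions $M_n(t)=\rho_n(\bar e_t)$ converge to $M(t)$ for $t>0$, and are locally uniformly bounded. The covariances of $(G^n,\zeta^n(\phi_j))$ converge to those of $(G,\zeta(\phi_j))$, and their increments have variance $O(|t-s|)$ on compact sets. Hence these Gaussian processes converge in law.

Since $\be|v^n_t|^2=d$, the sequence $x^n$ is tight. So is the sequence $\int_0^\cdot M_n(\cdot-s)v^n_s\,ds$, by the Cauchy-Schwarz inequality and the convergence of $M_n$ in $L^2_{\rm loc}$. By \eqref{cauchy}, $v^n$ is tight as well. Every limit point satisfies \eqref{cauchy} and \eqref{bath} on $\R_+$, with an initial value of law $\mu$ independent of the noise. Pathwise uniqueness identifies the limit, and stationarity is preserved.
\end{proof}

\subsection{Equilibrium estimates}

For $\phi=(\phi_1,\dots,\phi_d)\in C_c((0,\infty);\R^d)$ we write $z[\phi]=\sum_iz^i(\phi_i)$. Given also $\psi\in C_c^\infty(\R^{2d})$ and $\beta\in\R$, we define the bounded observable
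\begin{equation}\label{Psi}
\Psi(x,v,z)=\psi(x,v)\Big(\cos\big(z[\phi]+\beta\big)-e^{-\rho(|\phi|^2)/2}\cos\beta\Big).
\end{equation}

\begin{proposition}\label{prop:eq}
Let $(x,v)$ solve \eqref{cauchy}, with an initial value of law $\mu$ independent of the noise.

\noindent\emph{(i)} In case \emph{(C)}, for each $\Psi$ there is $c>0$ such that for all $\ep,T>0$,
\[
\bp\Big(\Big|\int_0^T\Psi(x_t,v_t,z_t)\,dt\Big|>\ep T\Big)\le4e^{-c\ep^2T}.
\]

\noindent\emph{(ii)} For $p\ge2$ and $t>0$ we have $\|x_t-x_0\|_{L^p}\le C_p\min\big(t,K(t)^{-1/2}\big)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx} and the Portmanteau theorem, it suffices to obtain bounds for the $n$-th system which are uniform in $n$.

(i) Define $\Psi$ with $\rho_n$ in place of $\rho$. It is centered in $z$ for every $(x,v)$. Mehler's formula gives
\[
e^{sS}\cos(z[\phi]+\beta)=e^{-\rho_n((1-e_{2s})|\phi|^2)/2}\cos(z[e_s\phi]+\beta).
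\]
Since $\phi$ is supported away from $0$, the function $f=\int_0^\infty e^{sS}\Psi\,ds$ is well defined and smooth. It satisfies $Sf=-\Psi$ and
\[
\Gamma(f)^{1/2}\le\|\psi\|_\infty\int_0^\infty\rho_n\big(\la\,e_{2s}|\phi|^2\big)^{1/2}ds\le C .
\]
The two martingales in \eqref{LZ} therefore have bracket at most $CT$. The exponential martingale inequality gives the claim.

(ii) The bound $C_pt$ holds because each $v_s$ is standard Gaussian. Now set $q=1/t$ and $\hat K_n(q)=\sum_kc_k/(\la_k+q)$. For $f=\sum_k\sqrt{c_k}\,z^i_k/(\la_k+q)$ we have $Af=-\hat K_n(q)v^i$. The four terms on the right of the second identity in \eqref{LZ}, written at time $t$, are centered Gaussian with variance at most $2t\hat K_n(q)$. Hence
\[
\|x_t-x_0\|_{L^p}\le C_p\big(t/\hat K_n(q)\big)^{1/2}.
\]
Finally, $\hat K_n(q)\to\gamma+\hat K(q)\ge e^{-1}tK(t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:proof}

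The proof is divided into four steps.

\medskip\noindent
{\it Step 1.} We start with existence. By Lemma \ref{lem:approx}, the solution of \eqref{cauchy} is global for some initial value. We apply Proposition \ref{prop:equiv} to the event that the lifetime lies in $(\ep,\infty)$, for each $\ep>0$. It follows that the solution is global for all initial values.

Let $\tau$ be uniform on $[0,n]$ and independent of the noise. Start \eqref{cauchy} at time $-\tau$ from an independent point of law $\mu$, and extend $(x,v)$ as a constant to earlier times. By Lemma \ref{lem:approx}, the joint laws of $(x,v,G)$ and of the noises are tight as $n\to\infty$. Every limit point is invariant under time shifts. It satisfies Definition \ref{def:stat}(i) for its natural filtration, since independence passes to the limit.

For such a limit we set
\begin{equation}\label{xi}
\xi_t(\la)=\la\int_0^\infty e^{-\la r}(x_t-x_{t-r})\,dr .
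\end{equation}
Then $\dot\xi=-\la\xi+v$. Moreover,
\[
\be\,\rho(|\xi_t|)\le\int_0^\infty|K'(r)|\,\be|x_t-x_{t-r}|\,dr<\infty,
\]
because $\be|x_t-x_{t-r}|\le C\min(r,1)$ under (C).

It remains to check the equation for $v$. An integration by parts shows that $\rho(\xi_t)$ differs from $\int_{t-L}^tK(t-s)v_s\,ds$ by at most $2K(L)\int|x|\,d\mu$ in $L^1$. The same bound holds for the friction term of the approximating solutions, on the event $t-L\ge-\tau$. The truncated friction is a continuous functional of the path. Letting $n\to\infty$ and then $L\to\infty$, we obtain Definition \ref{def:stat}(iii). This proves (i).

\medskip\noindent
{\it Step 2.} Let $(x,v,\xi)$ be any stationary solution. We steer an equilibrium solution onto it, at a cost which is $o(T)$ on $[0,T]$.

For $t\ge0$ we have $\rho(\xi_t)=\rho(e_t\xi_0)+(K*v)_t$. In view of \eqref{split}, $(x,v)$ solves \eqref{cauchy} with $G$ replaced by
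\begin{equation}\label{Gbar}
\bar G_t=z_0(\bar e_t)+N_t .
\end{equation}
We enlarge the probability space with a point $y'$ of law $\mu$ and a white noise on negative times, independent of each other and of everything else. Both are added to the filtration from time $0$ on. Let $W'$ be the new noise for $t<0$ and the old noise $W$ for $t>0$. Let $\zeta'$ and $G'$ be built from $(W',W^0)$, and let $\tilde x$ solve \eqref{cauchy} from $y'$ with noise $G'$.

The term $N$ is common to $G'$ and $\bar G$. Hence $G'-\bar G$ has the derivative
\[
D_t=\zeta_0'(e_t)-\zeta_0(e_t)+\rho(e_t\xi_0),
\]
which is smooth on $(0,\infty)$ and integrable near $0$. The components of the two Gaussian terms have variance $K(2t)$, and those of their derivatives have variance $K''(2t)$. Both variances tend to $0$ at infinity. The last term and its derivative tend to $0$ almost surely, by dominated convergence. Therefore
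\begin{equation}\label{D}
D_T\to0\qquad\text{and}\qquad\frac1T\int_1^T\big(|D_t|^2+|\dot D_t|^2\big)dt\to0\qquad\text{in probability.}
\end{equation}

For a path $h$ we set
\[
\mathcal R(h)=\ddot h+\gamma\dot h+K*\dot h+\nabla U(x+h)-\nabla U(x)-D .
\]
The difference $\tilde h=\tilde x-x$ satisfies $\mathcal R(\tilde h)=0$. Its second derivative is thus continuous on $(0,\infty)$ and integrable near $0$. For any $h$ with this property, $K*\dot h$ has the derivative $K\dot h_0+K*\ddot h$, which is continuous on $(0,\infty)$. Using $\mathcal R(\tilde h)=0$ again, we get $\tilde h\in C^3(0,\infty)$.

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
h=\chi\tilde h,\qquad x'=x+h,\qquad v'=v+\dot h,\qquad g=\mathcal R(h).
\]
The process $g$ is adapted and $C^1$. It vanishes on $(0,1]$, and we extend it by $0$ to $t\le0$. By construction, $(x',v')$ solves \eqref{cauchy} from $y'$ with noise $G'+\int_0^\cdot g_s\,ds$, and it coincides with $(x,v)$ after time $2$. For $t>2$ we have
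\[
g_t=\int_0^2K(t-s)\dot h_s\,ds-D_t .
\]

Fix $I$ with $\rho(I)>0$, and let $u$ be the shift (a) associated with $g$. Relations \eqref{cost} and \eqref{D} give
\begin{equation}\label{oT}
g_T\to0\qquad\text{and}\qquad\frac1T\,\|u\1_{\{t\le T\}}\|^2\to0\qquad\text{in probability.}
\end{equation}

\medskip\noindent
{\it Step 3.} We now show that the bath is in equilibrium. Fix $\Psi$ as in \eqref{Psi} and $\ep>0$. Let $z'$ be the bath \eqref{bath} attached to $(x',v')$ and to the shifted noise $(W')^u$. We apply Lemma \ref{lem:gir} to the event of Proposition \ref{prop:eq}(i), with the shift $u\1_{\{t\le T\}}$ and $\kappa=c\ep^2T/2$. This yields
\[
\bp\Big(\Big|\int_0^T\Psi(x'_t,v'_t,z'_t)\,dt\Big|>\ep T\Big)\le2e^{-c\ep^2T/4}+\bp\big(\|u\1_{\{t\le T\}}\|^2>\kappa\big).
\]
By \eqref{oT}, the right-hand side tends to $0$.

For $\phi\in C_c(0,\infty)$ and $t>2$ we have
\[
z'_t(\phi)-z_t(\phi)=\zeta'_0(e_t\phi)-z_0(e_t\phi)+\frac{\rho(\phi\1_I)}{\rho(I)}\,g_t-\int_0^2\rho(\phi\,e_{t-s})\dot h_s\,ds ,
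\]
and each term tends to $0$ in probability as $t\to\infty$. The observable $\Psi$ is bounded, and Lipschitz in $z[\phi]$. Consequently $T^{-1}\int_0^T\Psi(x_t,v_t,z_t)\,dt\to0$ in $L^1$. By stationarity, $\be\,\Psi(x_0,v_0,z_0)=0$. As $\beta$ is arbitrary, this means
\[
\be\big[\psi(x_0,v_0)\,e^{iz_0[\phi]}\big]=\be\big[\psi(x_0,v_0)\big]\,e^{-\rho(|\phi|^2)/2}.
\]
The identity extends to bounded continuous $\phi\in L^2(\rho)$ by truncation, since $\xi_0\in L^1(\rho)$. Thus $z_0$ is a white noise with intensity $\rho$, independent of $(x_0,v_0)$.

The triple $(x_0,v_0,z_0)$ is $\cf_0$-measurable, hence independent of $N$. Comparing \eqref{Gbar} with \eqref{split}, we see that $\bar G$ has the law of $G$ and is independent of $(x_0,v_0)$. We have shown that for every stationary solution,
\begin{equation}\label{mixture}
\text{the law of }(x_t,v_t)_{t\ge0}\text{ is }\int\bp_y\,\nu(dy),\text{ where $\nu$ is the law of }(x_0,v_0).
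\end{equation}

\medskip\noindent
{\it Step 4.} Let $E\subset C(\R_+;\R^{2d})$ be a measurable set invariant under time shifts. It depends only on the path after time $1$. By \eqref{mixture} and Proposition \ref{prop:equiv}, $E$ is either negligible for all stationary solutions and all $\bp_y$, or for none of them.

Take a stationary solution for which $\Lambda=\{(x,v)|_{\R_+}\in E\}$ has positive probability. By the ergodic theorem applied backward in time, an invariant event of a two-sided stationary process is measurable with respect to the remote past, up to a null set. So $\Lambda\in\cf_t$ for every $t$. Definition \ref{def:stat} therefore still holds under $\bp(\,\cdot\,|\Lambda)$. The complement of $E$ is negligible for this conditioned solution, hence also for the original one. This proves that every stationary solution has an ergodic law.

By Birkhoff's theorem, two distinct ergodic laws are separated by an invariant set. All stationary solutions thus have the same law. It is $\bp_\mu$, by \eqref{mixture} applied to the solution of Step 1. This proves (ii).

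Finally, the set of paths along which the limit in (iii) fails is invariant and $\bp_\mu$-negligible. It is then $\bp_y$-negligible for every $y$, which proves (iii). \qed

\begin{remark}\label{rem:def}
Definition \ref{def:stat} covers the following situations.

(1) Suppose that the memory integral of a stationary solution converges absolutely after an integration by parts, that is, $\int_0^\infty|K'(r)|\,|x_t-x_{t-r}|\,dr<\infty$. Then \eqref{xi} defines $\xi$. Suppose also that the solution is given only together with $(F,W^0)$, and is non-anticipating in the sense of \cite{Ha}: given the past of the noise, its own past is independent of the future of the noise. We obtain Definition \ref{def:stat} by sampling $W$ from its conditional law given $F$, independently of the rest.

(2) Let $\rho=\sum_{k\ge1}c_k\delta_{\la_k}$ with $\sum_k\sqrt{c_k}<\infty$. Consider the infinite system \eqref{modes}, with the terms in $\gamma$ added, on a state space where $\sum_k\sqrt{c_k}|z_k|<\infty$. This is the setting of \cite{GHMN}. Every invariant probability measure yields a stationary solution, with $\xi(\la_k)=(\zeta_k-z_k)/\sqrt{c_k}$, where $\zeta_k$ is the stationary Ornstein-Uhlenbeck process driven by $W^k$. Theorem \ref{thm:unique}(ii) then says that the Gibbs measure is the only invariant one.
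\end{remark}

\section{The periodic case}\label{sec:per}

We assume (P) from now on. The quantity that distinguishes \eqref{cauchy} from the equation without potential and inertia is
\[
R_T=v_T-v_0+\int_0^T\nabla U(x_t)\,dt .
\]
We show that it is much smaller than $G_T$.

\subsection{A bound on the integrated force}

\begin{proposition}\label{prop:force}
Under $\bp_\mu$ we have, for $T\ge1$,
\[
\be|R_T|^2\le CT\Big(1+\int_0^\infty e^{-t/T}\min(1,K(t))^2\,dt\Big).
\]
\end{proposition}

\begin{proof}
We work with the $n$-th system, in which $R_T=\int_0^TZ_t\,dt$. Norms and scalar products are those of $L^2(\bar\mu)$. For a function $f$ which is polynomial in $(v,z)$, with smooth periodic coefficients, we set
\[
\nn f=T^{-1/2}\Big\|\int_0^Tf(X_t)\,dt\Big\|_{L^2(\bp)} .
\]
Let $w=(T^{-1}-S)^{-1}f$, which is again polynomial. The first identity in \eqref{LZ} gives $\nn f\le T^{-1/2}\|w\|+(2\bar\mu(\Gamma(w)))^{1/2}$. Since $T^{-1}\|w\|^2+\bar\mu(\Gamma(w))=\langle f,w\rangle$, we get
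\begin{equation}\label{H-1}
\nn f^2\le3\int_0^\infty e^{-t/T}\langle f,e^{tS}f\rangle\,dt .
\end{equation}
The second identity in \eqref{LZ} gives
\begin{equation}\label{Af}
\nn{Af}\le2\|f\|+\big(2\bar\mu(\Gamma(f))\big)^{1/2}.
\end{equation}

Fix $I=[a,b]$ with $\rho(I)>0$, whose endpoints are not atoms of $\rho$. We split $Z=Y+J+V$, where the three terms collect the modes with $\la_k<a$, $\la_k\in I$ and $\la_k>b$ respectively. Set $m_Y=\rho_n((0,a))$ and $m_J=\rho_n(I)$. For large $n$, the numbers $m_Y$, $m_J$, $1/m_J$ and $\sum_{\la_k>b}c_k/\la_k$ are bounded.

We write $f\approx f'$ if $\nn{f-f'}$ is bounded uniformly in large $n$ and in $T\ge1$. The following rules hold for any fixed polynomial $p$ in $(v,Y,J)$ with smooth periodic coefficients.

\smallskip\noindent
(R1) We have $Ap\approx0$. This follows from \eqref{Af}, since $p$ involves only modes with $\la_k\le b$.

\noindent
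(R2) If $q$ is $p$ minus its average over the modes in $I$, then $q\approx0$. This follows from \eqref{H-1} and the spectral gap bound $\langle q,e^{tS}q\rangle\le e^{-at}\|q\|^2$.

\noindent
(R3) We have $V^ip\approx0$. This follows from \eqref{H-1} and $\langle V^ip,e^{tS}(V^ip)\rangle\le\|p\|^2\sum_{\la_k>b}c_ke^{-\la_kt}$.

\smallskip
Now let $p=p(x,v,Y)$ not depend on $J$. Then
\[
Ap=\tilde Ap+(J+V)\cdot\nabla_vp,\qquad\text{where}\quad
\tilde A=v\cdot\nabla_x+(Y-\nabla U)\cdot\nabla_v-m_Y\,v\cdot\nabla_Y .
\]
The three rules give $\tilde Ap\approx0$. Since $AJ^i=-m_Jv^i$, we also have
\[
A(J^ip)=J^i\tilde Ap+J^i\,V\cdot\nabla_vp+\sum_j(J^iJ^j-m_J\delta_{ij})\,\partial_{v^j}p-m_J\,(v^ip-\partial_{v^i}p).
\]
By the same rules, the left-hand side and the first three terms on the right are $\approx0$. Hence $v^ip-\partial_{v^i}p\approx0$. In particular,
\[
(v^iv^j-\delta_{ij})\,r(x,Y)\approx0
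\]
for every polynomial $r$ in $Y$ with smooth periodic coefficients.

We apply the relation $\tilde Ap\approx0$ to $p=v\cdot\Phi(x,Y)$, and replace $v^iv^j$ by $\delta_{ij}$. This yields
\begin{equation}\label{key}
\dv_x\Phi-\nabla U\cdot\Phi+Y\cdot\Phi-m_Y\dv_Y\Phi\approx0 .
\end{equation}
We make two choices of $\Phi$. First take $e^{U}$ times the $i$-th basis vector. The first two terms of \eqref{key} cancel, and we get $Y^ie^U\approx0$.

Next let $\eta=(\int_{[0,1)^d}e^{-U}dx)^{-1}$. The function $1-\eta e^{-U}$ has zero mean on the torus. Hence there is a smooth periodic vector field $\Xi$ with $\dv(e^{-U}\Xi)=1-\eta e^{-U}$, that is,
\[
\dv\Xi-\nabla U\cdot\Xi=e^U-\eta .
\]
Taking $\Phi=Y^i\,\Xi(x)$ in \eqref{key} and using $Y^ie^U\approx0$, we obtain
\[
\eta\,Y^i\approx f_i:=\sum_j(Y^iY^j-m_Y\delta_{ij})\,\Xi^j(x).
\]
Also $Z^i\approx Y^i$, by (R2) and (R3).

The function $f_i$ belongs to the second Wiener chaos in $z$. With $K_{Y,n}(t)=\sum_{\la_k<a}c_ke^{-\la_kt}$, Wick's formula gives $\langle f_i,e^{tS}f_i\rangle\le2\|\Xi\|^2K_{Y,n}(t)^2$. By \eqref{H-1},
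\[
\nn{Z^i}^2\le C\Big(1+\int_0^\infty e^{-t/T}K_{Y,n}(t)^2\,dt\Big).
\]
As $n\to\infty$, $K_{Y,n}(t)$ converges boundedly to $\int_{(0,a)}e^{-\la t}\rho(d\la)\le C\min(1,K(t))$. Lemma \ref{lem:approx} and Fatou's lemma conclude the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}

We use Karamata's theorems and Potter's bounds, in the forms given in \cite[Chapter 1]{BGT}. For a path $(x,v)$ we set
\[
X^T_t=\sqrt{K(T)}\,(x_{Tt}-x_0),\qquad R^T_t=\frac{R_{Tt}}{T\sqrt{K(T)}} .
\]

\medskip\noindent
{\it Step 1.} We claim that under $\bp_\mu$,
\begin{equation}\label{two}
(X^T)_{T\ge1}\text{ is tight,}\qquad\text{and}\qquad R^T_t\to0\text{ in probability for each }t>0 .
\end{equation}
The process $x$ has stationary increments. Proposition \ref{prop:eq}(ii) and Potter's bounds give $\|X^T_t-X^T_s\|_{L^p}\le C_p|t-s|^{\al/4}$ for $|t-s|\le1$ and all $p\ge2$. Tightness follows from Kolmogorov's criterion.

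Next, we have $\hat K(1/T)\sim\Gamma(1-\al)TK(T)\to\infty$. Since $K$ tends to $0$ at infinity, the integral in Proposition \ref{prop:force} is $o(\hat K(1/T))$. Thus $\be|R_T|^2=o(T^2K(T))$, and \eqref{two} follows.

\medskip\noindent
{\it Step 2.} We extend \eqref{two} to the solution $x^T$ of the theorem. By Proposition \ref{prop:equiv}, $\bp_y$ is absolutely continuous with respect to $\bp_\mu$ on the events that depend only on the path after time $1$. The time interval $[0,1]$ disappears under the scaling. Hence \eqref{two} holds under $\bp_y$.

Fix $t_0>0$ and a function $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,t_0]$. On $[0,Tt_0]$, the constant force is produced by the shift (a) with
\[
g_t=\sqrt{K(T)}\,\chi(t/T)\,\theta,\qquad I=[1/T,2/T].
\]
Karamata's Tauberian theorem gives $\rho((0,\ep])\sim K(1/\ep)/\Gamma(1+\al)$ as $\ep\to0$. So $\rho(I)\ge cK(T)$ for large $T$, and the cost \eqref{cost} is bounded uniformly in $T$. By Lemma \ref{lem:gir}, every event $E$ depending on the path up to time $Tt_0$ has probability at most $C\,\bp_y(E)^{1/2}$ under the law of $x^T$. As $t_0$ is arbitrary, \eqref{two} holds for $x^T$.

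\medskip\noindent
{\it Step 3.} It remains to identify the limit. After an integration by parts and a change of scale, equation \eqref{cauchy} with the added force becomes
\[
\int_0^t\frac{K(T(t-s))}{K(T)}\,X^T_s\,ds+\frac{\gamma\,X^T_t}{TK(T)}+R^T_t=\frac{G_{Tt}}{T\sqrt{K(T)}}+\theta t .
\]
We have $TK(T)\to\infty$, and $K(T\cdot)/K(T)$ converges to $s\mapsto s^{-\al}$ in $L^1_{\rm loc}(\R_+)$. The finite-dimensional laws of the first term on the right converge to those of a centered Gaussian process $\mathcal G$. It has independent components and stationary increments, with variance $2t^{2-\al}/((1-\al)(2-\al))$.

By \eqref{two}, every limit point $\mathcal X$ of $X^T$ satisfies
\begin{equation}\label{abel}
\Big(\int_0^t(t-s)^{-\al}\mathcal X_s\,ds\Big)_{t\ge0}\overset{\rm law}=(\mathcal G_t+\theta t)_{t\ge0}.
\end{equation}
Convolving the left-hand side with $\pi^{-1}\sin(\pi\al)\,t^{\al-1}$ gives $\int_0^t\mathcal X_s\,ds$. So \eqref{abel} determines the law of $\mathcal X$, which is Gaussian with independent components. Since $\int_0^t(t-s)^{-\al}s^\al\,ds=t/D_\al$, the mean of $\mathcal X_t$ is $D_\al t^\al\theta$.

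The centered part of $\mathcal X$ is the limit obtained for $\theta=0$, which is also the limit under $\bp_\mu$. It therefore has stationary increments. By Proposition \ref{prop:eq}(ii), the variance $\sigma^2(t)$ of its components is $O(t^\al)$.

For any centered process which starts from $0$ and has stationary increments with variance $\sigma^2$, the Laplace transform at $q$ has variance $\widehat{\sigma^2}(q)/(2q)$. Applying this to both sides of \eqref{abel}, we find
\[
\Gamma(1-\al)^2\,q^{2\al-2}\,\widehat{\sigma^2}(q)=2\,\Gamma(1-\al)\,q^{\al-3}.
\]
Hence $\sigma^2(t)=2t^\al/(\Gamma(1-\al)\Gamma(1+\al))=2D_\al t^\al$, and \eqref{limit} is proved.

Finally, under $\bp_\mu$ the variables $X^T_1$ are bounded in $L^4$, by Proposition \ref{prop:eq}(ii). Their second moments therefore converge, which is the last assertion of the theorem. \qed

\end{document}
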